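\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cI}{\mathcal I}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\sym}{\mathrm{sym}}

\title[Polymers and exclusion processes on intervals and rings]{Directed polymers and exclusion processes\\ on intervals and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

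\begin{abstract}
We prove an identity in law between the log-gamma polymer in a strip and two replicas of the log-gamma polymer on a cylinder, valid for every width and length. It implies that the boundary height of the open KPZ equation with parameters $(0,\frac12)$ is described, at each finite time, by the $L^2$ norm of the periodic stochastic heat equation. We also obtain an identity between the open and the periodic TASEP, which explains a known coincidence between their large time current cumulants.
\end{abstract}

\maketitle

\section{Introduction}

A growth model in the Kardar--Parisi--Zhang (KPZ) class can be confined to a bounded region in two ways. Space can be closed up into a ring, which gives a \emph{periodic} model, or cut down to an interval with a boundary mechanism at each end, which gives an \emph{open} model. The standard examples are the totally asymmetric simple exclusion process (TASEP), the KPZ equation, and directed polymers, for which the two geometries are a cylinder and a strip. A survey is given in \cite{prolhacsurvey}.

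Derrida and Lebowitz \cite{DL} computed the large time cumulants of the current of the TASEP on a ring. The corresponding formula for the open TASEP with $L$ sites was found by Lazarescu and Mallick \cite{LM}, and it contains a striking coincidence. When particles enter at rate $\frac12$ and exit at rate $1$, it becomes the formula for a half-filled ring with $2L+2$ sites, up to factors of $2$. The same thing happens for the KPZ equation. For boundary parameters $(u,v)=(0,\frac12)$, the cumulants predicted by Barraquand and Le Doussal \cite{BLD} on an interval of length $\ell$ reduce to those of Brunet and Derrida \cite{BD} on a circle of length $2\ell$, again up to powers of $2$.

For the TASEP, this coincidence has been traced to an inclusion between the spectra of the two generators (see \cite{prolhacsurvey} and its references, as well as \cite{GP}). A relation between eigenvalues does not say which observable on the ring should match the open current, and it gives no equality at finite time. Exact finite-time formulas for the TASEP are now available on the ring, by Baik and Liu \cite{BL}, and on the interval, by Liao, Yang, and Zhang \cite{LYZ}, but we are not aware of a comparison between them. For the log-gamma polymer and the KPZ equation, we know of no published finite-time formula for the law in either geometry.

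The closest known identities in law concern infinite volume. Baik and Rains \cite{BR} showed that last passage times in environments with a diagonal or an antidiagonal symmetry have the same law for suitable parameters. Bisi, O'Connell, and Zygouras \cite{BOZ} proved the positive temperature version: a log-gamma polymer with one wall has the same partition function, in law, as two replicas of a polymer with no wall. These proofs use the Robinson--Schensted--Knuth and Burge correspondences. They apply only as long as the polymer is too short to reach a second wall or to wrap around a cylinder.

\medskip

Our main result (Theorem~\ref{thm:main}) removes this restriction. For every width and length, the partition function of the log-gamma polymer in a strip with boundary parameters $(0,\frac12)$ has the same law as that of two polymers on a cylinder that share their environment and their endpoints. There is a companion identity in which one wall is absorbing and the cylinder is antiperiodic. We then deduce the following.
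\begin{itemize}
\item Start the open TASEP above from the empty configuration, and the TASEP on a ring of $2L+2$ sites from the alternating configuration. The number of particles entering the first by time $2t$ has the same law as the number of times a given site of the second changes its state by time $t$ (Corollary~\ref{cor:tasep}).
\item Let $\log\mathcal Z$ solve the open KPZ equation on $[0,\ell]$ with parameters $(0,\frac12)$, and let $\log\mathcal Y$ solve the KPZ equation on a circle of length $2\ell$, both from a narrow wedge at $0$. Then for all $t$ and $\ell$ (Theorem~\ref{thm:kpz}),
\[\mathcal Z(2t,0)\eqd 2\int_0^{2\ell}\mathcal Y(t,x)^2\,dx.\]
\end{itemize}
These are one-point identities, and they hold at the special boundary parameters where the coincidence occurs. They account for the doubling of the size and for all the factors of $2$.

The proof compares the $n$th moment in the strip with a $2n$th moment on the cylinder. We write both as contour integrals, adapting the Bethe ansatz for the log-gamma polymer of Thiery and Le Doussal \cite{TLD} and the half-space integrals of \cite{BBC,BRy}. Finite volume is handled by a sum over translations in an affine Weyl group, in the spirit of \cite{EOS}. On the cylinder, the $2n$ spectral variables turn out to come in pairs $\pm k$. Such pairing is familiar from the theory of integrable boundary states \cite{BDWC,PPV}, although we use no result from that theory and no completeness of the Bethe ansatz.

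A log-gamma partition function has only finitely many moments, and this is the usual obstacle to making such a computation rigorous. We get around it by varying the parameters. The weights form an exponential family, and after conditioning on its sufficient statistic the moment problem becomes determinate.

\medskip

The paper is organized as follows. Section~\ref{sec:background} defines the two polymers. We compute moments in the strip in Section~\ref{sec:strip} and on the cylinder in Section~\ref{sec:cylinder}, where we find that they agree. In Section~\ref{sec:law} we pass from moments to laws and prove the main theorem. Section~\ref{sec:limits} treats the TASEP and the KPZ equation, and Section~\ref{sec:future} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Weights and paths}

A random variable $w$ has law $\Gamma^{-1}(\theta)$, with \emph{shape} $\theta>0$, if $1/w$ has density $x^{\theta-1}e^{-x}/\Gamma(\theta)$. Writing $(x)_m=x(x+1)\cdots(x+m-1)$, we have
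\begin{equation}\label{eq:moments}
\EE\, w^m=\frac{(-1)^m}{(1-\theta)_m}\qquad\text{for integers }0\le m<\theta.
\end{equation}
Polymers with these weights were introduced by Sepp\"al\"ainen \cite{Sep}. We fix positive integers $N$ and $T$, a sign $\sigma\in\{1,-1\}$, and positive numbers $(\alpha_r)_{r\in\ZZ}$ with $\alpha_{r+N}=\alpha_r$.

\begin{Def}
The \emph{strip} is $\mathbb S=\{(i,j)\in\ZZ^2\mid 0\le i-j\le N\}$. Its \emph{left wall} is $i=j$ and its \emph{right wall} is $i=j+N$. It carries independent weights
\[w_{jj}\sim\Gamma^{-1}(\alpha_j),\qquad w_{ij}\sim\Gamma^{-1}(\alpha_i+\alpha_j)\quad(0<i-j<N),\]
together with $w_{j+N,j}\sim\Gamma^{-1}(\alpha_j+\frac12)$ if $\sigma=1$, and $w_{j+N,j}=0$ if $\sigma=-1$.

Let $Z(i,j)$ be the sum, over all paths in $\mathbb S$ from $(1,1)$ to $(i,j)$ with steps $(1,0)$ and $(0,1)$, of the product of the weights on the path. We write $Z_T=Z(T,T)$.
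\end{Def}

For $\sigma=1$ this is the strip model of Barraquand, Corwin, and Yang \cite{BCY} with boundary parameters $(u,v)=(0,\frac12)$.

\begin{Def}
The \emph{cylinder} is the quotient of $\{(i,j)\in\ZZ^2\mid i\le j\}$ by the translation $(N,N)$. The \emph{level} of $(i,j)$ is $j-i$, so each level has $N$ sites. The sites carry independent weights $\omega_{ij}=\omega_{i+N,j+N}$, where
\[\omega_{ii}\sim\Gamma^{-1}(\alpha_i),\qquad \omega_{ij}\sim\Gamma^{-1}(\alpha_i+\alpha_j)\quad(i<j).\]
Consider paths in $\ZZ^2$ from $(1,T)$ to level $0$ with steps $(1,0)$ and $(0,-1)$. The weight of such a path is the product of $\omega$ over all its vertices except the last. Let $y_c$ be the total weight of the paths that end at $(c,c)$, and set
\[Y_c=\sum_{m\in\ZZ}\sigma^m y_{c+mN},\qquad R_T=\sum_{c=1}^N\omega_{cc}Y_c^2.\]
We call $R_T$ the \emph{replica partition function}.
\end{Def}

Thus $Y_c$ is a point-to-point partition function on the cylinder, which is periodic or antiperiodic according to $\sigma$. Both $Z_T$ and $R_T$ are homogeneous polynomials of degree $2T-1$ in the weights.

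\begin{Ex}\label{ex:23}
If $N=2$ and $T=3$, then
\begin{align*}
Z_3&=w_{11}w_{21}(w_{22}+w_{31})w_{32}w_{33},\\
R_3&=\omega_{13}^2\big(\omega_{11}(\omega_{12}+\sigma\omega_{23})^2+\omega_{22}(\omega_{12}+\omega_{23})^2\big).
\end{align*}
\end{Ex}

\subsection{The infinite-volume identity}

When $T\le N$, no path reaches the right wall and no two endpoints on the cylinder are identified. In our normalization, the identity observed in \cite{BOZ}, by comparison with the symmetric polymer of \cite{OSZ}, reads as follows. We will not use it.

\begin{Th}[Bisi--O'Connell--Zygouras \cite{BOZ}]
If $T\le N$, then $Z_T\eqd R_T$.
\end{Th}

The coincidences described in the introduction occur in the opposite regime, where $T\to\infty$ with $N$ fixed. They raise the following problem.

\begin{Prob}\label{prob}
Find an identity in law between an open and a periodic model, valid at all times, that explains the agreement of their large time cumulants.
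\end{Prob}

\begin{Ex}
The case $N=\sigma=1$ shows where the parameter $\frac12$ comes from. Increasing $T$ by one multiplies $Z_T$ by two independent weights, of shapes $\alpha_1$ and $\alpha_1+\frac12$. It multiplies $R_T$ by $4\omega^2$, where $\omega$ has shape $2\alpha_1$. These two factors have the same law, by the duplication formula for the gamma function.
\end{Ex}

\section{Moments in the strip}\label{sec:strip}

\subsection{Formal moments}

The moments \eqref{eq:moments} are rational in the shapes. It is convenient to compute with them in a range of parameters where they have no probabilistic meaning, because all contours can then be taken to be the imaginary axis.

In this section and the next, $(a_r)_{r\in\ZZ}$ are positive numbers with $a_{r+N}=a_r$, and the nonzero weights are indeterminates. Let $\langle\cdot\rangle$ be the linear functional on polynomials that is multiplicative over distinct indeterminates and sends the $m$th power of a weight to $1/(\lambda)_m$. Here
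\[\lambda=\begin{cases}a_j+\frac12&\text{for $w_{jj}$ and $\omega_{jj}$},\\ a_j&\text{for $w_{j+N,j}$, when $\sigma=1$},\\ a_i+a_j&\text{for all other $w_{ij}$ and $\omega_{ij}$}.\end{cases}\]
In each case $\lambda$ becomes $1-\theta$ under the substitution $a_r=\frac12-\alpha_r$.

We need one algebraic lemma. Part (a) is a rational case of Povolotsky's binomial formula \cite{Pov}, and boundary versions of it appear in \cite{BRy}. Let $\mathcal B_m$ be the span of the polynomials $(k_e-k_{e+1}-1)G$, where $1\le e<m$ and $G$ is multilinear in those of $k_1,\dots,k_m$ other than $k_e$ and $k_{e+1}$.

\begin{Lemma}\label{lem:binomial}
Let $a,b\in\RR$.
\begin{enumerate}[(a)]
\item Modulo $\mathcal B_m$, we have $\sum_{r=0}^m\binom mr\prod_{e\le r}(a+k_e)\prod_{e>r}(b-k_e)\equiv(a+b)_m$.
\item Modulo $\mathcal B_m$ and the multilinear multiples of $2k_1+1$, we have $\prod_e(a-k_e)\equiv(a+\frac12)_m$.
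\item Modulo $\mathcal B_m$ and the multilinear multiples of $k_m$, we have $\prod_e(a+k_e)\equiv(a)_m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If a squarefree monomial contains $k_{e+1}$ but not $k_e$, then modulo $\mathcal B_m$ we may replace $k_{e+1}$ by $k_e-1$. Hence every multilinear polynomial is congruent to a combination of the monomials $k_1\cdots k_r$, with no increase in degree. On the line $k_e=\kappa-e$, the elements of $\mathcal B_m$ vanish and these monomials have distinct degrees in $\kappa$. So it is enough to check (a) on this line. There the left side equals
\[\sum_r(-1)^r\binom mr(1-a-\kappa)_r\,(b-\kappa+1+r)_{m-r},\]
which is $(a+b)_m$ by the Chu--Vandermonde identity.

In (b), the relation $k_1\cdots k_r\equiv-\frac12k_2\cdots k_r$ lowers the degree, so every multilinear polynomial is congruent to a constant. All the relations vanish at the point $k_e=\frac12-e$, and evaluating there gives the constant. Part (c) is the same, using the monomials $k_r\cdots k_m$ and the point $k_e=m-e$.
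\end{proof}

\subsection{Summing over windings}

Define $\Pi_i(k)$ for $i\in\ZZ$ by $\Pi_0=1$ and $\Pi_i(k)=(a_i+k)\Pi_{i-1}(k)$, and put
\[\Pi=\Pi_N,\qquad \varphi(k)=\frac{\Pi(k)}{\Pi(-k)},\qquad S(k)=\frac{k+1}{k-1}.\]
Then $\Pi_{i+N}=\Pi\,\Pi_i$. The functions $\varphi$ and $S$ have modulus $1$ on $\ii\RR$ and are inverted by $k\mapsto-k$. Their zeros lie in the left half-plane and their poles lie in the right half-plane.

Fix $n\ge1$. For $k=(k_1,\dots,k_n)$, let
\[\Phi_j(k)=\sigma\,\varphi(k_j)S(2k_j)\prod_{l\ne j}S(k_j-k_l)S(k_j+k_l).\]
For $m\in\ZZ^n$ write $\Phi^m=\prod_j\Phi_j^{m_j}$. Up to sign, the factors of $\Phi^m$ that involve a given $k_j$ are
\begin{equation}\label{eq:Phim}
\big(\varphi(k_j)S(2k_j)\big)^{m_j}\prod_{l\ne j}S(k_j-k_l)^{m_j-m_l}S(k_j+k_l)^{m_j+m_l}.
\end{equation}

We abbreviate $\int H=\int_{(\ii\RR)^n}H(k)\prod_j\frac{dk_j}{\pi\ii}$, with the lines oriented upward. Let $\mathcal R$ be the space of rational functions that are integrable on $(\ii\RR)^n$ and whose denominators are products of the linear forms
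\begin{equation}\label{eq:forms}
k_j\pm a_r,\qquad 2k_j\pm1,\qquad k_j\pm k_l\pm1.
\end{equation}
This space is stable under multiplication by $\Phi_j^{\pm1}$ and under signed permutations of the variables. We will often use the following consequence of Cauchy's theorem: if a rational function of one variable is integrable on $\ii\RR$ and has no pole in one of the two half-planes, then its integral is $0$.

\begin{Lemma}\label{lem:finite}
For $H\in\mathcal R$, the sum
\[\cI(H)=\sum_{m\in\ZZ^n}\int H\Phi^m\]
has finitely many nonzero terms. Moreover, $\cI(H)$ is unchanged if we multiply $H$ by $\Phi_j^{\pm1}$ or apply a signed permutation to its variables.
\end{Lemma}
\begin{proof}
Choose $D$ so that the denominator of $H$ divides the $D$th power of the product of all the forms \eqref{eq:forms}. Suppose that $\max_j|m_j|>nD$. Signed permutations of the variables permute the functions $\Phi_j^{\pm1}$, so we may assume that all $m_j\ge0$. When $0,m_1,\dots,m_n$ are sorted, there is a gap larger than $D$. Let $J$ be the set of indices above this gap.

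Replace $k_j$ by $k_j+\tau$ for all $j\in J$. By \eqref{eq:Phim}, every factor of $\Phi^m$ that depends on $\tau$ has exponent larger than $D$. So $\Phi^m$ has no pole with $\operatorname{Re}\tau<0$, and its zeros cancel all such poles of $H$. The integral of $H\Phi^m$ therefore vanishes on almost every line in this direction, and $\int H\Phi^m=0$ by Fubini's theorem. The two invariance properties follow by reindexing the sum.
\end{proof}

The equations $\Phi_j=1$ are the Bethe equations of the strip, and one can think of $\cI$ as the result of applying Poisson summation to a sum over their solutions.

\subsection{The strip functional}

Call a function of $k$ \emph{admissible} if it is a linear combination of products $h_1(k_1)\cdots h_n(k_n)$, where each $h_j$ is rational, has poles only among the $\pm a_r$, and is $O(k_j^{-2})$ at infinity.

\begin{Def}
For admissible $F$, let $U(F)=\cI(\nu F)$, where
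\[\nu(k)=\prod_{j}\frac{2k_j}{2k_j+1}\prod_{j<l}\frac{k_j^2-k_l^2}{k_j^2-(k_l+1)^2}.\]
\end{Def}

This makes sense because $\nu$ is bounded on $(\ii\RR)^n$. The functional $U$ satisfies one relation for the bulk and one for each wall.

\begin{Lemma}\label{lem:relations}
If $F$ is admissible, then $U(F)=0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $F=(k_e-k_{e+1}-1)G$, where $G$ is symmetric in $k_e$ and $k_{e+1}$;
\item $F=(2k_1+1)G$, where $G$ is even in $k_1$;
\item $F=k_nG/\Pi(k_n)$ and $\sigma=1$, or $F=G/\Pi(k_n)$ and $\sigma=-1$, where $G$ is even in $k_n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (a), $\nu F$ is antisymmetric in $k_e$ and $k_{e+1}$, and in (b) it is odd in $k_1$. For (c), the substitution $k_n\mapsto-k_n$ multiplies $\nu$ by $S(2k_n)\prod_{l<n}S(k_n-k_l)S(k_n+k_l)$ and multiplies $F$ by $-\sigma\varphi(k_n)$. Hence it multiplies $\nu F$ by $-\Phi_n$. In all three cases, Lemma~\ref{lem:finite} gives $U(F)=-U(F)$.
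\end{proof}

The next two lemmas will be used to check initial conditions.

\begin{Lemma}\label{lem:nowinding}
Let $F=P(k)/\prod_j\Pi(k_j)\Pi(-k_j)$, where $P$ is a polynomial of degree at most $2N-2$ in each variable. Then $U(F)=\int\nu F$.
\end{Lemma}
\begin{proof}
Let $m\ne0$ and $M=\max_j|m_j|$. We show that $\int\nu F\Phi^m=0$.

Suppose that some $m_j$ equals $-M$, and take the largest such $j$. All exponents in \eqref{eq:Phim} are at most $0$, so $\Phi^m$ has no pole in $k_j$ in the right half-plane. The poles of $\nu F$ there come from $\Pi(-k_j)$ and from $k_j-k_l-1$ with $l>j$. They are canceled, since $m_j<0$ and $m_j-m_l<0$ for $l>j$. Thus the integral over $k_j$ vanishes.

Otherwise, take the smallest $j$ with $m_j=M$. All exponents in \eqref{eq:Phim} are now at least $0$. The poles of $\nu F$ in the left half-plane come from $\Pi(k_j)$, from $2k_j+1$, from $k_j+k_l+1$ with $l\neq j$, and from $k_j-k_l+1$ with $l<j$. The corresponding exponents are positive, so again the integral over $k_j$ vanishes.
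\end{proof}

\begin{Lemma}\label{lem:onesite}
For $a>0$, we have $\int\nu\prod_j(a^2-k_j^2)^{-1}=1/(a+\frac12)_n$.
\end{Lemma}
\begin{proof}
The only pole in $k_n$ in the right half-plane is at $k_n=a$. Integrating over $k_n$ gives the factor $(a+\frac12)^{-1}\prod_{j<n}\frac{k_j^2-a^2}{k_j^2-(a+1)^2}$. The remaining integral is the original one with $n-1$ and $a+1$ in place of $n$ and $a$.
\end{proof}

We can now compute all joint moments on an antidiagonal. For $(i,j)\in\ZZ^2$, let
\[f_{ij}(k)=\frac1{\Pi_i(k)\Pi_j(-k)},\]
so that $f_{ij}=O(k^{-i-j})$ and
\begin{equation}\label{eq:frec}
f_{i-1,j}=(a_i+k)f_{ij},\qquad f_{i,j-1}=(a_j-k)f_{ij}.
\end{equation}
On the left wall $f_{jj}$ is even, and on the right wall $f_{j+N,j}=f_{jj}/\Pi$.

\begin{Prop}\label{prop:strip}
Let $p_1,\dots,p_n\in\mathbb S$ lie on a line $i+j=d$ with $d\ge2$, listed so that $i-j$ weakly increases. Then
\[\langle Z(p_1)\cdots Z(p_n)\rangle=U\big(f_{p_1}(k_1)\cdots f_{p_n}(k_n)\big).\]
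\end{Prop}
\begin{proof}
Let $F$ be the argument of $U$. We use induction on $d$.

If $d=2$, then $p_e=(1+c_e,1-c_e)$ with $0\le c_1\le\dots\le c_n\le N/2$. Each $f_{p_e}$ has denominator dividing $\Pi(k)\Pi(-k)$, so $U(F)=\int\nu F$ by Lemma~\ref{lem:nowinding}. If $c_n>0$, then $\nu F$ has no pole in $k_n$ in the right half-plane, and $Z(p_n)=0$, so both sides vanish. If all $c_e=0$, then both sides equal $1/(a_1+\frac12)_n$ by Lemma~\ref{lem:onesite}.

Now let $d\ge3$. If $\sigma=-1$ and $p_n$ lies on the right wall, then both sides vanish by Lemma~\ref{lem:relations}(c), so assume that this is not the case. We have
\begin{equation}\label{eq:Zrec}
Z(i,j)=w_{ij}\big(Z(i-1,j)+Z(i,j-1)\big),
\end{equation}
where terms outside $\mathbb S$ are omitted. A site $p=(i,j)$ that occurs $m$ times in the list occupies a block of $m$ consecutive variables, and $F$ is symmetric in them. Let $\lambda$ be the parameter of $w_p$. By Lemmas~\ref{lem:binomial} and~\ref{lem:relations}, multiplying by $(\lambda)_m$ inside $U$ has the same effect as multiplying by
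\[\sum_r\binom mr\prod_{e\le r}(a_i+k_e)\prod_{e>r}(a_j-k_e),\qquad \prod_e(a_j-k_e),\qquad\text{or}\qquad\prod_e(a_i+k_e),\]
according to whether $p$ is in the bulk, on the left wall, or on the right wall. Here the variables are numbered within the block. A block on the left wall begins with $k_1$, and a block on the right wall ends with $k_n$, as Lemma~\ref{lem:relations} requires. All the functions involved are admissible because $d\ge3$.

We make this replacement for each block in turn. By \eqref{eq:frec}, a bulk site then contributes $\sum_r\binom mr$ times $r$ copies of $f_{i-1,j}$ followed by $m-r$ copies of $f_{i,j-1}$. A wall site contributes $m$ copies of the function at its only predecessor. The resulting lists are correctly ordered on the line $i+j=d-1$. This is the same recursion that \eqref{eq:Zrec} and $\langle w_p^m\rangle=1/(\lambda)_m$ give for the left side.
\end{proof}

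\begin{Ex}
Let $N=n=\sigma=1$ and $a=a_1$. Only $m=0,1,-1$ contribute to $U(f_{22})$, and they give
\[\frac{2}{a(2a+1)^2}+\frac1{2a^2(2a+1)}+\frac{2a-1}{2a^2(2a+1)^2}=\frac1{a(a+\frac12)^2}=\langle w_{11}w_{21}w_{22}\rangle.\]
\end{Ex}

\section{Moments on the cylinder}\label{sec:cylinder}

In this section we show that the same sum $\cI$, still in $n$ variables, computes the moments of order $2n$ on the cylinder.

\subsection{Linearizing the replica}

Introduce indeterminates $\eta_1,\dots,\eta_N$, and set $\eta_{c+N}=\sigma\eta_c$. Extend $\langle\cdot\rangle$ multiplicatively by
\[\langle\eta_c^{2m}\rangle=\frac{(2m-1)!!}{(a_c+\frac12)_m},\qquad\langle\eta_c^{2m+1}\rangle=0.\]
Thus $\eta_c$ behaves like $\sqrt{\omega_{cc}}$ times an independent standard Gaussian. Define $X(c,c)=\eta_c$ and
\begin{equation}\label{eq:Xrec}
X(i,j)=\omega_{ij}\big(X(i,j-1)+X(i+1,j)\big)\qquad(i<j).
\end{equation}
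Then $X(i+N,j+N)=\sigma X(i,j)$ and $X(1,T)=\sum_{c=1}^N\eta_cY_c$. The multinomial theorem gives
\begin{equation}\label{eq:gauss}
\langle X(1,T)^{2n}\rangle=(2n-1)!!\,\langle R_T^n\rangle.
\end{equation}

\subsection{The cylinder functional}

For $x=(x_1,\dots,x_{2n})$ and $k=(k_1,\dots,k_n)$, let
\[C(x)=\prod_{e<e'}\frac{x_e-x_{e'}+1}{x_e-x_{e'}},\qquad \mu(k)=\nu(k)\nu(-k).\]
The function $\mu$ is invariant under signed permutations. From now on, $\sum_x$ denotes a sum over the $(2n)!$ orderings $x$ of the list
\begin{equation}\label{eq:list}
k_1,\,-k_1,\,k_2,\,-k_2,\,\dots,\,k_n,\,-k_n.
\end{equation}
If $x$ is the list \eqref{eq:list} itself, then the factors of $\mu(k)C(x)$ that involve two different $k_j$ cancel, leaving $\prod_j2k_j/(2k_j-1)$. For a general ordering we therefore get
\begin{equation}\label{eq:muC}
\mu(k)C(x)=\prod_j\frac{2k_j}{2k_j-1}\prod S(x_e-x_{e'}),
\end{equation}
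where the last product is over the pairs $e<e'$ such that $x_e$ comes after $x_{e'}$ in \eqref{eq:list}.

We also need two cases of Macdonald's identity \cite{Mac}:
\begin{equation}\label{eq:mac}
\sum_xC(x)=(2n)!,\qquad \frac1{2^nn!}\sum_{g}\nu(gk)=\mu(k),
\end{equation}
where $g$ runs over the signed permutations. To see these, write $\nu(gk)=\mu(k)/\nu(-gk)$, and multiply $\sum_xC(x)$ or $\sum_g1/\nu(-gk)$ by the corresponding Weyl denominator. The result is an alternating polynomial of degree at most that of the denominator. It is thus a constant multiple of the denominator, and the terms of top degree give the constant.

Call a function of $x$ \emph{admissible} if it is a linear combination of products $\prod_eh_e(x_e)$, where each $h_e$ is rational, has poles only among the $\pm a_r$, and is $O(x_e^{-1})$ at infinity.

\begin{Def}
For admissible $F(x)$, let
\[W(F)=\frac1{2^nn!}\sum_x\cI\big(\mu(k)C(x)F(x)\big),\qquad F^{\sym}(k)=\frac1{(2n)!}\sum_xC(x)F(x).\]
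\end{Def}

By \eqref{eq:muC}, each argument of $\cI$ lies in $\mathcal R$.

\begin{Lemma}\label{lem:W}
Let $F(x)$ be admissible.
\begin{enumerate}[(a)]
\item If $F=(x_e-x_{e+1}-1)G$, where $G$ is symmetric in $x_e$ and $x_{e+1}$, then $W(F)=0$.
\item If $\tilde F(x)=\sigma\varphi(x_{2n})^{-1}F(x_{2n},x_1,\dots,x_{2n-1})$, then $W(\tilde F)=W(F)$.
\item Suppose that $F\prod_e\Delta(x_e)$ is a polynomial, where $\Delta$ is a polynomial in one variable. Then $F^{\sym}=P(k)/\prod_j\Delta(k_j)\Delta(-k_j)$ for a polynomial $P$ of degree at most $2\deg\Delta-2$ in each variable. In particular $F^{\sym}$ is admissible, and
\[W(F)=(2n-1)!!\,U(F^{\sym}).\]
\end{enumerate}
\end{Lemma}
\begin{proof}
In (a), $CF$ is antisymmetric in $x_e$ and $x_{e+1}$, so the terms of $W(F)$ cancel in pairs.

For (b), we compute
\[(C\tilde F)(x_2,\dots,x_{2n},x_1)=(CF)(x)\cdot\Big(\sigma\varphi(x_1)\prod_{e>1}S(x_1-x_e)\Big)^{-1}.\]
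If $x$ is an ordering of \eqref{eq:list} with $x_1=\pm k_j$, then the expression in parentheses is exactly $\Phi_j^{\pm1}$. So the claim follows from Lemma~\ref{lem:finite}.

For (c), first symmetrize $CF$ with $x_1,\dots,x_{2n}$ as independent variables. The poles along $x_e=x_{e'}$ cancel, and the result is still $O(x_e^{-1})$ in each variable. It is therefore a polynomial of degree less than $\deg\Delta$ in each variable, divided by $\prod_e\Delta(x_e)$. Substituting \eqref{eq:list} gives the stated form. Finally, $W(F)=(2n-1)!!\,\cI(\mu F^{\sym})$ by definition. As $F^{\sym}$ is invariant under signed permutations, \eqref{eq:mac} allows us to replace $\mu$ by $\nu$.
\end{proof}

Part (b) is the heart of the comparison. It says that the Bethe equations of the cylinder, restricted to paired variables, are those of the strip. The factor $S(2k_j)$ comes from the left wall in the strip, and from the interaction of $k_j$ with $-k_j$ on the cylinder.

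\subsection{Main calculation}

For $i\le j$, let
\[g_{ij}(x)=\frac{\Pi_{i-1}(-x)}{\Pi_j(x)},\]
so that $g_{ij}=O(x^{i-j-1})$ and
\begin{equation}\label{eq:grec}
g_{i,j-1}=(a_j+x)g_{ij},\qquad g_{i+1,j}=(a_i-x)g_{ij},\qquad g_{i+N,j+N}=g_{ij}/\varphi.
\end{equation}
We must check that $W$ gives the right values on level $0$. This is an analogue of the vanishing integrals of Rains and Vazirani \cite{RV}. As in Venkateswaran's proof for Hall--Littlewood polynomials \cite{Ven}, we integrate term by term.

\begin{Prop}\label{prop:initial}
If $1\le c_1\le\dots\le c_{2n}\le N$, then
\[W\big(g_{c_1c_1}(x_1)\cdots g_{c_{2n}c_{2n}}(x_{2n})\big)=\langle\eta_{c_1}\cdots\eta_{c_{2n}}\rangle.\]
\end{Prop}
\begin{proof}
Let $F$ be the argument of $W$. Lemma~\ref{lem:W}(c) applies with $\Delta=\Pi$, so Lemma~\ref{lem:nowinding} gives $W(F)=(2n-1)!!\int\nu F^{\sym}$. By \eqref{eq:mac},
\begin{equation}\label{eq:matchings}
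(2n-1)!!\int\nu F^{\sym}=\frac1{2^nn!}\sum_x\int\mu(k)C(x)F(x).
\end{equation}
Orderings that differ by a signed permutation of $k$ contribute equally. The right side is therefore a sum over the perfect matchings of $\{1,\dots,2n\}$. Write a matching as pairs $e_j<e_j'$ with $e_1<\dots<e_n$, and represent it by $x_{e_j}=k_j$ and $x_{e'_j}=-k_j$. Then \eqref{eq:muC} becomes
\[\mu(k)C(x)=\prod_j\frac{2k_j}{2k_j-1}\prod_{j<l}\chi_{jl},\qquad
\chi_{jl}=\begin{cases}1&\text{if }e'_j<e_l,\\ S(k_j+k_l)&\text{if }e_l<e'_j<e'_l,\\ S(k_j+k_l)S(k_j-k_l)&\text{if }e'_l<e'_j.\end{cases}\]

Suppose that $c_{e_j}<c_{e'_j}$ for some $j$, and take the smallest such $j$. We claim that the integrand has no pole in $k_j$ in the left half-plane. This is clear for $2k_j/(2k_j-1)$, and for $\chi_{jl}$ with $l>j$. If $l<j$, then $c_{e'_l}=c_{e_l}\le c_{e_j}<c_{e'_j}$, so $e'_l<e'_j$, and $\chi_{lj}$ is either $1$ or $S(k_l+k_j)$. Finally, for $c<c'$ we have
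\[g_{cc}(k)g_{c'c'}(-k)=\frac1{(a_c-k)(a_{c'}-k)}\prod_{c<r<c'}\frac{a_r+k}{a_r-k}.\]
This proves the claim, so the matching contributes $0$.

The remaining matchings only pair indices with equal values of $c$. If some value occurs an odd number of times, there are none, and both sides of the proposition vanish. Otherwise, say that $c$ occurs $2n_c$ times. We have $\chi_{jl}=1$ for pairs belonging to different values, and $g_{cc}(k)g_{cc}(-k)=(a_c^2-k^2)^{-1}$. Hence the sum factors over $c$. The factor for $c$ is the right side of \eqref{eq:matchings} with $n_c$ in place of $n$ and with the symmetric function $\prod_e(a_c+x_e)^{-1}$ in place of $F$. By \eqref{eq:mac} and Lemma~\ref{lem:onesite}, it equals $(2n_c-1)!!/(a_c+\frac12)_{n_c}=\langle\eta_c^{2n_c}\rangle$.
\end{proof}

\begin{Prop}\label{prop:cylinder}
If $d\ge0$ and $i_1\le\dots\le i_{2n}\le i_1+N$, then
\[\Big\langle\prod_eX(i_e,i_e+d)\Big\rangle=W\Big(\prod_eg_{i_e,i_e+d}(x_e)\Big).\]
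\end{Prop}
\begin{proof}
Replacing $(i_1,\dots,i_{2n})$ by $(i_2,\dots,i_{2n},i_1+N)$ multiplies both sides by $\sigma$, by Lemma~\ref{lem:W}(b) and \eqref{eq:grec}. Using this move and its inverse, we may assume that $1\le i_1\le\dots\le i_{2n}\le N$. The case $d=0$ is then Proposition~\ref{prop:initial}.

For $d\ge1$, distinct values of $i_e$ now correspond to distinct weights. We argue as for the bulk sites in Proposition~\ref{prop:strip}. Suppose that the site $(i,j)$ occurs $m$ times. By Lemma~\ref{lem:binomial}(a), Lemma~\ref{lem:W}(a), and \eqref{eq:grec}, multiplying by $(a_i+a_j)_m$ inside $W$ replaces its block with $\sum_r\binom mr$ times $r$ copies of $g_{i,j-1}$ followed by $m-r$ copies of $g_{i+1,j}$. The resulting sequences on level $d-1$ are weakly increasing and lie in $[1,N+1]$, so the inductive hypothesis applies to them. By \eqref{eq:Xrec}, the left side satisfies the same recursion.
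\end{proof}

The equality of the formal moments now takes one line.

\begin{Th}\label{thm:moments}
For all $n\ge1$, we have $\langle Z_T^n\rangle=\langle R_T^n\rangle$.
\end{Th}
\begin{proof}
The function $F=\prod_eg_{1T}(x_e)=\prod_e\Pi_T(x_e)^{-1}$ is symmetric, so $F^{\sym}=\prod_jf_{TT}(k_j)$ by \eqref{eq:mac}. By \eqref{eq:gauss}, Proposition~\ref{prop:cylinder}, Lemma~\ref{lem:W}(c), and Proposition~\ref{prop:strip},
\[(2n-1)!!\,\langle R_T^n\rangle=W(F)=(2n-1)!!\,U(F^{\sym})=(2n-1)!!\,\langle Z_T^n\rangle.\qedhere\]
\end{proof}

\begin{Ex}
Take $a_1=a_2=\frac12$ and $n=2$ in Example~\ref{ex:23}. If $\sigma=1$, then $\langle Z_3^2\rangle=\frac1{16}(\frac12+4+\frac43)$ and $\langle R_3^2\rangle=\frac1{24}\cdot\frac{70}{24}\cdot3$, and both equal $\frac{35}{96}$. If $\sigma=-1$, then both moments equal $\frac1{32}$.
\end{Ex}

\section{The identity in law}\label{sec:law}

We now return to random weights and prove the following theorem.

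\begin{Th}\label{thm:main}
For all $N,T\ge1$, both signs $\sigma$, and all $\alpha_1,\dots,\alpha_N>0$,
\[Z_T\eqd R_T.\]
\end{Th}

The large time relation between the two polymers is an immediate consequence.

\begin{Cor}
Let $\sigma=1$, and let $Y=\sum_{c=1}^NY_c$ be the point-to-line partition function on the cylinder. For each real $s<\min_r\alpha_r$, the ratio $\EE Z_T^s/\EE Y^{2s}$ is bounded away from $0$ and $\infty$ uniformly in $T$.
\end{Cor}
\begin{proof}
We have $N^{-1}Y^2\min_c\omega_{cc}\le R_T\le Y^2\max_c\omega_{cc}$, and the $\omega_{cc}$ are independent of $Y$.
\end{proof}

\subsection{From moments to laws}

The next lemma rests on the completeness of the sufficient statistic in an exponential family, in the sense of Lehmann and Scheff\'e \cite{LS}. Fix $b_1,\dots,b_M>0$ and $b'_1,\dots,b'_M\ge0$. For $t>0$, let $\mathbb P_t$ be the law under which $w_1,\dots,w_M$ are independent and $w_p\sim\Gamma^{-1}(tb_p+b'_p)$.

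\begin{Lemma}\label{lem:complete}
Let $P$ and $Q$ be real homogeneous polynomials of the same degree in $w_1,\dots,w_M$. Suppose that for each $n\ge1$ we have $\EE_tP^n=\EE_tQ^n$ for all sufficiently large $t$. Then $P\eqd Q$ under $\mathbb P_t$ for every $t>0$.
\end{Lemma}
\begin{proof}
Put $z_p=1/(tw_p)$. The law of $z$ under $\mathbb P_t$ is proportional to $e^{-tV(z)}\pi(dz)$ on $(0,\infty)^M$, where
\[V(z)=\sum_p(z_p-b_p\log z_p),\qquad\pi(dz)=\prod_pz_p^{b'_p-1}dz_p.\]
The function $V$ is bounded below and its sublevel sets are compact. Let $\hat P(z)=P(1/z_1,\dots,1/z_M)$, and define $\hat Q$ in the same way. By homogeneity, $\hat P(z)=t^dP(w)$ and $\hat Q(z)=t^dQ(w)$, where $d$ is the common degree.

Fix $n$. The hypothesis says that $\int(\hat P^n-\hat Q^n)e^{-tV}d\pi=0$ for all $t\ge t_n$, and for $t_n$ large the integral converges absolutely. So the image of $(\hat P^n-\hat Q^n)e^{-t_nV}\pi$ under $V$ is a finite signed measure on a half-line with vanishing Laplace transform. This measure is therefore zero. It follows that
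\[\int_{V\le K}(\hat P^n-\hat Q^n)e^{-tV}d\pi=0\]
for every $K$, every $t>0$, and every $n$.

Now fix $t$ and $K$, and restrict $e^{-tV}\pi$ to the compact set $\{V\le K\}$. Its images under $\hat P$ and $\hat Q$ have compact support and the same moments, so they are equal. Letting $K\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$. The two sides of Theorem~\ref{thm:moments} are rational functions of $a_1,\dots,a_N$. They agree for positive values, so they agree identically.

Suppose that all $\alpha_r>n$, and substitute $a_r=\frac12-\alpha_r$. Each weight occurs in $Z_T^n$ or $R_T^n$ to a power smaller than its shape. By \eqref{eq:moments} and homogeneity,
\[\EE Z_T^n=(-1)^{n(2T-1)}\langle Z_T^n\rangle=(-1)^{n(2T-1)}\langle R_T^n\rangle=\EE R_T^n.\]

For arbitrary positive $\alpha_r$, replace $\alpha_r$ by $t\alpha_r$, and take the weights of the strip and of the cylinder to be independent. Every shape then has the form $tb+b'$ with $b>0$ and $b'\in\{0,\frac12\}$. We have just shown that $Z_T$ and $R_T$ satisfy the hypothesis of Lemma~\ref{lem:complete}. Its conclusion at $t=1$ is the theorem.
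\end{proof}

\section{The TASEP and the KPZ equation}\label{sec:limits}

In this section we take two limits of Theorem~\ref{thm:main}, which answer Problem~\ref{prob} for the two models in which the coincidence was found.

\subsection{Exclusion processes}

In the TASEP, each particle jumps one step to the right at rate $1$, provided that the target site is empty. Fix $L\ge1$ and consider two such processes.

The first has sites $1,\dots,L$ and starts empty. A particle enters at site $1$ at rate $\frac12$ when that site is empty, and a particle at site $L$ exits at rate $1$. Let $J(t)$ be the number of particles that have entered by time $t$.

The second lives on $\ZZ/(2L+2)\ZZ$ and starts with exactly the even sites occupied. Fix a site, and let $\tilde J(t)$ be the number of times that a particle has entered or left it by time $t$.

\begin{Cor}\label{cor:tasep}
For all $t\ge0$, we have $J(2t)\eqd\tilde J(t)$.
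\end{Cor}
\begin{proof}
Take $\sigma=1$, $N=L+1$, and $\alpha_r=\varepsilon/2$, and let $\varepsilon\to0$. If $w\sim\Gamma^{-1}(\varepsilon\theta)$, then $\varepsilon\log w$ converges in law to an exponential variable of rate $\theta$. On the right wall, $\varepsilon\log w\to0$. Since $Z_T$ and $R_T$ are polynomials with positive coefficients, $\varepsilon\log Z_T$ and $\varepsilon\log R_T$ converge in law to last passage times.

In the strip, a path through $(j+N,j)$ can be rerouted through $(j+N-1,j+1)$ without loss. So the limit is $G(T,T)$, where $G$ is the last passage time from $(1,1)$ in $\{0\le i-j\le L\}$, with rate $\frac12$ on the left wall and rate $1$ elsewhere. By the usual correspondence, $G(i,j)$ is the time at which the $j$th particle of the open TASEP leaves site $i-j$, where site $0$ is the reservoir. Thus $J(t)\ge T$ if and only if $G(T,T)\le t$.

On the cylinder, the weights on level $0$ have rate $\frac12$ and are counted once, while the others have rate $1$ and are counted twice. So the limit is $2\tilde G(1,T)$, where $\tilde G(i,j)$ is the last passage time from $(i,j)$ to level $0$ with all rates equal to $1$. Lift the ring to $\ZZ$. Then $\tilde G(i,j)$ is the time at which the particle starting at $2i$ trades places with the hole starting at $2j+1$, by jumping from $i+j$ to $i+j+1$. A site $x$ changes its state at the times $\tilde G(i,j)$ with $i+j\in\{x-1,x\}$. There is one such time on each level, and they increase with the level. The law of $\tilde G(i,j)$ depends only on the level, so $\mathbb P(\tilde J(t)\ge T)=\mathbb P(\tilde G(1,T)\le t)$.

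Theorem~\ref{thm:main} gives $G(T,T)\eqd2\tilde G(1,T)$ for every $T$, and the result follows.
\end{proof}

\begin{Rem}
The count $\tilde J(t)$ differs by at most $1$ from twice the current through a bond of the ring. Let $\Lambda(\gamma)$ denote the limit of $t^{-1}\log\EE e^{\gamma\cdot\text{current}}$ as $t\to\infty$. Corollary~\ref{cor:tasep} then gives
\[\Lambda^{\mathrm{open}}(\gamma)=\tfrac12\Lambda^{\mathrm{ring}}(2\gamma)\qquad\text{for all }\gamma\in\RR,\]
which is the coincidence between \cite{LM} and \cite{DL}. The corollary also applies when $t$ is of order $L^{3/2}$. There it shows that the limiting law of $J$, which is a marginal of the open KPZ fixed point of \cite{LYZ}, is a rescaling of the periodic flat distribution of \cite{prolhacflat,BL}.
\end{Rem}

\subsection{Stochastic heat equations}

Fix $\ell>0$. The heat kernel on a circle of length $2\ell$, periodic or antiperiodic according to $\sigma$, is
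\[\mathsf p_s(x)=\sum_{m\in\ZZ}\frac{\sigma^m}{\sqrt{2\pi s}}\,e^{-(x+2m\ell)^2/2s}.\]
For $x,y\in[0,\ell]$, put $\mathsf q^0_s(x,y)=\mathsf p_s(x-y)+\mathsf p_s(x+y)$ and
\begin{equation}\label{eq:robin}
\mathsf q_s(x,y)=\sum_{r\ge0}4^{-r}\int_{0<s_1<\dots<s_r<s}\mathsf q^0_{s_1}(x,0)\,\mathsf q^0_{s_2-s_1}(0,0)\cdots\mathsf q^0_{s-s_r}(0,y)\,ds_1\cdots ds_r,
\end{equation}
where the term $r=0$ is $\mathsf q^0_s(x,y)$. By Duhamel's formula, $\mathsf q$ is the heat kernel of $\frac12\partial_x^2$ on $[0,\ell]$ with the condition $\partial_x\mathsf q=-\frac12\mathsf q$ at $0$. At $\ell$ it satisfies the Neumann condition if $\sigma=1$ and the Dirichlet condition if $\sigma=-1$.

Let $\xi$ be a space-time white noise. The solution of $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\mathcal Z\xi$ with these boundary conditions and initial data $\delta_0$ is the Wiener chaos series
\begin{equation}\label{eq:chaos}
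\mathcal Z(t,x)=\sum_{r\ge0}\int_{0<t_1<\dots<t_r<t}\int_{[0,\ell]^r}\prod_{e=0}^r\mathsf q_{t_{e+1}-t_e}(x_e,x_{e+1})\prod_{e=1}^r\xi(dt_e\,dx_e),
\end{equation}
where $(t_0,x_0)=(0,0)$ and $(t_{r+1},x_{r+1})=(t,x)$. For $\sigma=1$, $\log\mathcal Z$ is the Hopf--Cole solution of the open KPZ equation \cite{CS}, with $(u,v)=(0,\frac12)$ in the convention of \cite{BLD}. The solution $\mathcal Y(t,x)$ on the circle is defined by the same series, with the kernel $\mathsf p_{t_{e+1}-t_e}(x_{e+1}-x_e)$ and with $x_e\in[0,2\ell]$.

\begin{Th}\label{thm:kpz}
For all $t,\ell>0$ and both signs $\sigma$,
\[\mathcal Z(2t,0)\eqd2\int_0^{2\ell}\mathcal Y(t,x)^2\,dx.\]
\end{Th}

In particular, for $r\ge2$ the $r$th cumulant of $\log\mathcal Z(2t,0)$ is $2^r$ times that of $\log\|\mathcal Y(t,\cdot)\|_{L^2}$. Per unit time this is a factor of $2^{r-1}$, as the formulas of \cite{BLD,BD} predict for large $t$.

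The proof takes an intermediate disorder limit, following the method of \cite{AKQ}. We use a criterion of Caravenna, Sun, and Zygouras. Suppose that $\RR^2$ is tiled by cells of area $\mathsf v$, and that the cells carry independent variables $\zeta$ with mean $0$ and variance $1$. The $r$th \emph{kernel} of a multilinear polynomial in the $\zeta$ is a function on $(\RR^2)^r$. Its value is $\mathsf v^{-r/2}$ times the coefficient of the monomial indexed by the cells that contain its arguments, and it is $0$ if two arguments share a cell.

\begin{Th}[{\cite[Theorem 2.3]{CSZ}}]\label{thm:csz}
Consider a sequence of such polynomials with $\mathsf v\to0$, in which the $\zeta$ have uniformly bounded fourth moments. Suppose that the $r$th kernel converges in $L^2$ for each $r$, and that the variance of the terms of degree larger than $r$ tends to $0$ as $r\to\infty$, uniformly along the sequence. Then the polynomials converge in law to the Wiener chaos series with the limiting kernels. The convergence holds jointly for finitely many such sequences.
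\end{Th}

We fix $t$ and let $N\to\infty$, with
\[\delta=\ell/N,\qquad\alpha_r=1+1/\delta,\qquad T=\lfloor t/\delta^2\rfloor+1.\]
The letter $K$ denotes constants that depend only on $t$ and $\ell$. Let $B$ be the simple random walk on $\{0,\dots,N\}$ that is reflected at $0$, and that is reflected or killed at $N$ according to whether $\sigma=1$ or $\sigma=-1$. Set
\[Q_h(x,y)=\EE_x\Big[\prod_{h'=1}^h\big(1+\tfrac\delta2\mathbf 1_{B_{h'}=0}\big);\,B_h=y\Big].\]
Also let $P_h(x)=\sum_m\sigma^mb_h(x+2mN)$, where $b_h$ is the law of the simple random walk on $\ZZ$ after $h$ steps.

\begin{Lemma}\label{lem:kernels}
Let $1\le h\le2t/\delta^2$.
\begin{enumerate}[(a)]
\item We have $Q_h(x,y)\le K/(\sqrt h+|x-y|)$ and $|P_h(x)|\le K/(\sqrt h+\operatorname{dist}(x,2N\ZZ))$.
\item Suppose that $h\delta^2\to s>0$, $x\delta\to\mathsf x$, and $y\delta\to\mathsf y$. Along points of the correct parity, $P_h(x)/2\delta\to\mathsf p_s(\mathsf x)$ and $Q_h(x,0)/\delta\to\mathsf q_s(\mathsf x,0)$. If $0<y<N$, then $Q_h(x,y)/2\delta\to\mathsf q_s(\mathsf x,\mathsf y)$.
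\end{enumerate}
\end{Lemma}
\begin{proof}
Since $h=O(N^2)$, the Gaussian bound for $b_h$ gives $|P_h(x)|\le Kh^{-1/2}e^{-x^2/Kh}$ for $|x|\le N$. This bound and the local limit theorem give the statements about $P$.

By reflection, the transition kernel $Q^0_h(x,y)$ of $B$ is $P_h(x-y)+P_h(x+y)$, divided by $2$ if $y\in\{0,N\}$. Hence $Q^0_h(x,y)\le Kh^{-1/2}e^{-(x-y)^2/Kh}$. Expanding the product in the definition of $Q$ gives
\[Q_h(x,y)=\sum_{r\ge0}(\delta/2)^r\sum_{0<h_1<\dots<h_r\le h}Q^0_{h_1}(x,0)\,Q^0_{h_2-h_1}(0,0)\cdots Q^0_{h-h_r}(0,y).\]
By comparison with a Dirichlet integral, the $r$th term is at most $K^{r+1}h^{-1/2}/\Gamma(\frac{r+1}2)$. So $Q_h\le Kh^{-1/2}$. The same bound holds for the kernel $Q'$ in which $1+\delta/2$ is replaced by its square. The Cauchy--Schwarz inequality gives $Q_h\le(Q^0_hQ'_h)^{1/2}$, which implies (a).

For (b), the times $h_e$ have a fixed parity, so each inner sum is a Riemann sum with mesh $2\delta^2$. Each visit to $0$ contributes the constant $\frac\delta2\cdot\delta\cdot\frac1{2\delta^2}=\frac14$. By the bounds above, the series converges term by term to \eqref{eq:robin}.
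\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kpz}]
Let $\kappa=\delta/(1+\delta/2)$. The bulk weights have mean $\kappa/2$. The weights $w_{jj}$ and $\omega_{jj}$ have mean $\kappa(1+\delta/2)$, and for $\sigma=1$ the weights on the right wall have mean $\kappa$. Write each nonzero weight as its mean times $1+\varsigma\zeta$, where $\zeta$ has mean $0$ and variance $1$. Then $\varsigma^2=\delta/2$ in the bulk, $\varsigma^2=O(\delta)$ everywhere, and the $\zeta$ have bounded fourth moments for large $N$.

We begin with the strip, in the coordinates $(h,x)=(i+j-2,\,i-j)$. The first and last weights of a path are common to all paths, and they contribute a factor tending to $1$ after normalization. Apart from this factor, $\delta^{-1}\kappa^{1-2T}Z_T$ is the multilinear polynomial
\[\delta^{-1}\sum_{r\ge0}\ \sum_{0<h_1<\dots<h_r<2T-2}\ \sum_{x_1,\dots,x_r}\ \prod_{e=0}^rQ_{h_{e+1}-h_e}(x_e,x_{e+1})\prod_{e=1}^r(\varsigma\zeta)_{h_e,x_e},\]
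where $(h_0,x_0)=(0,0)$ and $(h_{r+1},x_{r+1})=(2T-2,0)$. Give $(h,x)$ the cell $[h\delta^2,(h+1)\delta^2)\times[(x-1)\delta,(x+1)\delta)$, of area $2\delta^3$. By Lemma~\ref{lem:kernels}(b), the $r$th kernel converges almost everywhere to that of $\mathcal Z(2t,0)$ in \eqref{eq:chaos}. By Lemma~\ref{lem:kernels}(a), on time-ordered arguments it is bounded by
\[K^{r+1}\prod_{e=0}^r\big(\sqrt{t_{e+1}-t_e}+|x_{e+1}-x_e|\big)^{-1}.\]
To integrate the square of this bound, note that some time increment is at least $2t/(r+1)$, and bound that factor by its supremum. We integrate the other factors over space using $\int_\RR(\sqrt s+|x|)^{-2}dx=2s^{-1/2}$, and then over time. The result is at most $K^{r+1}/\Gamma(\frac r2+1)$, which is summable in $r$. Dominated convergence and Theorem~\ref{thm:csz} now show that
\[\delta^{-1}\kappa^{1-2T}Z_T\to\mathcal Z(2t,0)\quad\text{in law}.\]

On the cylinder, let $\hat Y_c=\kappa^{1-T}Y_c/2\delta$. We let $c$ run over the $N$ values for which $\mathsf x_c=(2c-T-1)\delta$ lies in $[0,2\ell)$, which changes the $Y_c$ only by signs. The same argument applies with $P$ in place of $Q$ and with distances measured on the circle. It shows that whenever $\mathsf x_c\to\mathsf x$, the kernels of $\hat Y_c$ converge in $L^2$ to those of $\mathcal Y(t,\mathsf x)$, with the same summable bound. This has three consequences. The variables $\hat Y_c$ converge to $\mathcal Y(t,\cdot)$ in finite-dimensional distributions, they are bounded in $L^2$, and $\EE(\hat Y_c-\hat Y_{c'})^2\to0$ whenever $\mathsf x_c-\mathsf x_{c'}\to0$. The function $\mathcal Y(t,\cdot)$ is continuous in $L^2$ by the same bound.

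It follows that $2\delta\sum_c\hat Y_c^2$, for large $N$, and $\int\mathcal Y(t,x)^2dx$ are both approximated in $L^1$ by Riemann sums over a fixed fine partition of $[0,2\ell]$. So the first converges in law to the second. The variables $\omega_{cc}/\kappa$ are independent of the $\hat Y_c$ and tend to $1$ in $L^1$. Therefore
\[\delta^{-1}\kappa^{1-2T}R_T=2\cdot2\delta\sum_c\frac{\omega_{cc}}\kappa\hat Y_c^2\to2\int_0^{2\ell}\mathcal Y(t,x)^2\,dx\quad\text{in law}.\]
The two limits have the same law by Theorem~\ref{thm:main}.
\end{proof}

\section{Future directions}\label{sec:future}

We close with some questions that our method leaves open.

\subsection{Couplings}

For $T\le N$, the geometric correspondences of \cite{OSZ,BOZ} transform one environment into the other. Our proof gives no such map. When $\sigma=-1$ and $N\ge2$, the polynomials $Z_T$ and $R_T$ involve the same number of weights, and one can ask for a birational map that carries one to the other and preserves the measure. When $\sigma=1$ and $T>N$, the strip has $T-N$ more weights than the cylinder, so some extra randomness would be needed. A coupling might also show which observables on the cylinder describe the strip away from its left wall.

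\subsection{Other models and parameters}

A similar coincidence is visible in the large time formula for the partially asymmetric exclusion process \cite{GLMV}. We do not know which observable on the ring matches the open current in that case. It would also be interesting to treat other boundary parameters. Changing them multiplies $\Phi_j$ by a function of $k_j$ alone, which suggests looking for a cylinder with a defect line.

\end{document}
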